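\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathpazo}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fct}[thm]{Fact}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\PP}{\mathbf P}
\newcommand{\Comm}{\operatorname{Comm}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title[Ax-Lindemann-Weierstrass and natural boundaries]{Ax-Lindemann-Weierstrass with derivatives and natural boundaries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Casale, Freitag and Nagloo that Ax-Lindemann-Weierstrass with derivatives holds for every genus zero Fuchsian group of the first kind. An algebraic relation is spread over a holomorphic family of solutions of the Schwarzian equation and then continued up to a natural boundary. Only elementary complex analysis and basic algebraic geometry are needed. We use no o-minimality, model theory, differential Galois theory or Lie algebras. The argument also covers arbitrary genus and several groups at once.
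\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to give an elementary proof of a functional transcendence theorem for automorphic functions. Let $\Gamma\subset PSL_2(\RR)$ be a Fuchsian group of the first kind and of genus zero, acting on the upper half plane $\HH$, and let $j=j_\Gamma$ be a Hauptmodul for $\Gamma$. The following Ax-Lindemann-Weierstrass theorem with derivatives is due to Casale, Freitag and Nagloo \cite[Theorem 1.1]{CFN}.

\begin{thm}\label{main}
Let $V$ be an irreducible complex algebraic variety. Suppose that $t_1,\ldots,t_n\in\CC(V)$ are geodesically independent\footnote{This means that no $t_i$ is constant and that $t_k\neq\gamma t_i$ whenever $k\ne i$ and $\gamma$ belongs to the commensurator of $\Gamma$.} and have values in $\HH$ at a point $p\in V$. Then the germs at $p$ of
\[
j(t_1),\,j'(t_1),\,j''(t_1),\ \ldots,\ j(t_n),\,j'(t_n),\,j''(t_n)
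\]
are algebraically independent over $\CC(V)$.
\end{thm}

In geometric language, the graph of these $3n$ functions is Zariski dense in $V\times\CC^{3n}$, unless a constant coordinate or an element of the commensurator prevents it.

The case $n=1$ goes back to Mahler \cite{Mahler} and Nishioka \cite{Nishioka}. For $\Gamma=PSL_2(\ZZ)$, Pila proved the theorem, first for $j$ alone \cite{PilaAO} and then in the form above \cite{PilaD}. Versions without derivatives for Shimura varieties were obtained in \cite{UY,PTAg,KUY}, and the stronger Ax-Schanuel theorem with derivatives in \cite{PT,MPT}. These works, from Pila's onward, concern arithmetic groups and rest on o-minimal point counting.

We know of two earlier proofs which cover every $\Gamma$ in Theorem \ref{main}. The original one \cite{CFN} establishes strong minimality of the Schwarzian equation of $j$ by differential Galois theory, and derives geometric triviality from the trichotomy theorem for differentially closed fields. It then classifies the relations between two solutions and proves an orthogonality theorem. The second, by Bl\'azquez-Sanz, Casale, Freitag and Nagloo \cite{BCFN}, is the more direct, and it yields Ax-Schanuel in any genus (see \cite{BCFN0} for an intermediate result). It starts from a theorem on flat principal connections and their Galois groups, reduces products of geometric structures to pairs, and builds on a model theoretic analysis to identify the exceptional pairs.

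Our proof needs none of these theories. Suppose that there is a relation, with $n$ minimal. By the Schwarzian equation, the relation survives when the $i$-th copy of $j$ is replaced by $j\circ g_i$, where $(g_1,\ldots,g_n)$ runs over a complex submanifold $A$ of $PSL_2(\CC)^n$. We continue it on $A\times V$ until one of the arguments $u_i=g_it_i$ becomes real. A natural boundary cannot be cancelled by functions which extend across it, so a second argument $u_k$ becomes real along the same hypersurface. Real valued holomorphic functions are constant, and this forces an identity $u_k=\phi(u_i)$ with $\phi$ \emph{independent of the point of $A$}. It follows in a few lines that $\phi$ is a M\"obius transformation in the commensurator. This one identity takes the place of strong minimality, of the reduction to pairs and of the orthogonality theorem. We do not recover Ax-Schanuel or the model theoretic results of \cite{CFN}.

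Several ingredients have precedents. Lemma \ref{local} is a local form of the theorem of Mahler and Nishioka. Continuation to the real boundary is part of Pila's method \cite{PilaAO,PilaD}. Rescaling by the group at a boundary point is used in Mok's analytic proof of Ax-Lindemann for ball quotients \cite{Mok}, and related limits are combined with homogeneous dynamics in \cite{LM,Aslanyan}. The solutions $j\circ g$ are exploited in \cite{FS,CFN}, and the invariance of a Zariski closure under a foliation, which underlies Lemma \ref{deform}, is basic to \cite{BCFN}. The argument closest to ours is the proof of \cite[Theorem 6.3]{CFN}, which compares the natural boundaries of two solutions once strong minimality and triviality are known. What we believe to be new is to make this comparison on the whole family $A\times V$, where it proves the entire theorem.

Section \ref{basic} collects classical material. Section \ref{boundary} contains two lemmas on boundaries, and Section \ref{proof} constructs $A$ and proves Theorem \ref{main}. The appendix removes the hypothesis on the genus.

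\section{The basic theory}\label{basic}

\subsection{The Hauptmodul and its Schwarzian equation}

As in \cite{CFN}, the hypotheses on $\Gamma$ mean that its limit set is $\PP^1(\RR)$ and that $\Gamma\backslash\HH$ becomes a Riemann sphere when finitely many cusps are added. The Hauptmodul $j$ is the meromorphic function on $\HH$ given by a coordinate on this sphere. We write $G=PSL_2(\CC)$ and
\[
S(f)=\frac{f'''}{f'}-\frac32\left(\frac{f''}{f'}\right)^2 .
\]
Recall that $S(f\circ h)=(S(f)\circ h)\,h'^2+S(h)$, and that $S(f)=0$ exactly when $f\in G$. All that we need about $\Gamma$ and $j$ is contained in the following textbook statements (see \cite{Ford,Katok}).

\begin{fct}\label{facts}\leavevmode
\begin{enumerate}
\item Every real number is an accumulation point of every $\Gamma$-orbit in $\HH$, and every $\Gamma$-orbit in $\PP^1(\RR)$ is infinite.
\item For $z,w\in\HH$, one has $j(z)=j(w)$ if and only if $w\in\Gamma z$.
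\item There is a rational function $R$ such that $S(j)+R(j)\,j'^2=0$.
\end{enumerate}
\end{fct}

The last statement holds because $S(j)/j'^2$ is an automorphic function. By the chain rule, for every $g\in G$ the function $y=j\circ g$ satisfies
\begin{equation}\tag{$\star$}\label{ode}
y'''=T(y,y',y''),\qquad\text{where }\ T(y,y',y'')=\frac{3\,y''^2}{2\,y'}-R(y)\,y'^3 .
\end{equation}
Let $J_g$ be the column vector with entries $j\circ g$, $(j\circ g)'$, $(j\circ g)''$, and let $J=J_1$. Then
\begin{equation}\label{chain}
J_g(z)=L_g(z)\,J(gz),\qquad
L_g=\begin{pmatrix}1&0&0\\0&g'&0\\0&g''&g'^2\end{pmatrix}.
\end{equation}
The matrix $L_g(z)$ is invertible and holomorphic in $(g,z)\in G\times\CC$ as long as $gz\neq\infty$.

\subsection{Algebraic relations and the commensurator}

The commensurator $\Comm(\Gamma)$ consists of those $\phi\in PSL_2(\RR)$ for which $\Gamma\cap\phi^{-1}\Gamma\phi$ has finite index in both $\Gamma$ and $\phi^{-1}\Gamma\phi$. The next lemma is the usual count of cosets (compare \cite[Section 5.2]{CFN}).

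\begin{lem}\label{comm}
Let $\phi\in PSL_2(\RR)$. If $j$ and $j\circ\phi$ are algebraically dependent over $\CC$, then $\phi\in\Comm(\Gamma)$.
\end{lem}

\begin{proof}
If $h\in PSL_2(\RR)$ and $j\circ h=j$, then at each point of $\HH$ the map $h$ agrees with some element of the countable group $\Gamma$, so $h\in\Gamma$. Thus the stabilizers of $j$ and $j\circ\phi$ are $\Gamma$ and $\phi^{-1}\Gamma\phi$. Since $j\circ\phi$ is algebraic over the field $\CC(j)$, which $\Gamma$ fixes pointwise, its $\Gamma$-orbit is finite. Hence $\Gamma\cap\phi^{-1}\Gamma\phi$ has finite index in $\Gamma$. Exchanging the two functions shows that the other index is finite.
\end{proof}

\section{Transcendence at the natural boundary}\label{boundary}

\subsection{One argument}

We first show that $j,j',j''$ satisfy no relation whose coefficients extend across a piece of the real line.

\begin{lem}\label{local}
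Let $\Delta$ be a disc with real center, and let $P(z;y,y',y'')$ be a polynomial in $y,y',y''$ with coefficients holomorphic on $\Delta$. If $P(z;J(z))=0$ on $\Delta\cap\HH$, then $P=0$.
\end{lem}

\begin{proof}
Suppose that $P\neq0$. Give $y,y',y''$ the weights $0,1,2$, let $e$ be the largest weight occurring in $P$, and let $P_e$ be the part of that weight. Choose $x\in\Delta\cap\RR$ such that $Q=P_e(x;\,\cdot\,)$ is not zero.

By Fact \ref{facts}(1) there are $\gamma_m\in\Gamma$ with $\gamma_mz\to x$ for one $z\in\HH$. As the $\gamma_m$ are hyperbolic isometries, this holds for every $z\in\HH$, and $|\gamma_m'(z)|=\im(\gamma_mz)/\im z\to0$. Passing to a subsequence, we may assume that $\xi_m=\gamma_m^{-1}\infty$ converges to some $\xi\in\PP^1(\RR)$. We have $J_{\gamma_m}=J$ and $\gamma_m''(z)/\gamma_m'(z)=-2/(z-\xi_m)$, so (\ref{chain}) gives $j(\gamma_mz)=j(z)$ and
\[
\gamma_m'(z)\,j'(\gamma_mz)=j'(z),\qquad
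\gamma_m'(z)^2\,j''(\gamma_mz)=j''(z)+\frac{2j'(z)}{z-\xi_m}.
\]
Fix $z\in\HH$ with $j'(z)\neq0,\infty$. Multiply the equation $P(\gamma_mz;J(\gamma_mz))=0$ by $\gamma_m'(z)^e$ and let $m\to\infty$. The terms of weight less than $e$ tend to zero, and we obtain
\[
Q\Big(j(z),\,j'(z),\,j''(z)+\frac{2j'(z)}{z-\xi}\Big)=0 .
\]
For $\gamma\in\Gamma$, the sequence $\gamma_m\gamma^{-1}$ gives the same equation with $\gamma\xi$ in place of $\xi$. The orbit $\Gamma\xi$ is infinite, so $Q(j(z),j'(z),y'')$ is the zero polynomial in $y''$. Write $Q=\sum_bQ_b(y)\,(y')^{e-2b}(y'')^b$. Then $Q_b(j(z))=0$ for all $b$ and all such $z$. Since $j$ is not constant, $Q=0$, a contradiction.
\end{proof}

\subsection{Several arguments}

The second lemma does not involve $\Gamma$. It says that, at a suitable boundary point, the arguments which become real are functions of one another.

\begin{lem}\label{wall}
Let $M$ be a connected complex manifold and let $u_1,\ldots,u_n\colon M\to\CC$ be holomorphic submersions. Let $\Omega$ be a connected component of the set where all the $u_i$ have values in $\HH$, and assume that $\Omega\neq M$. Then there are an index $i$ and a chart $W\simeq\Delta\times B$ of $M$ with first coordinate $u_i$, where $\Delta$ is a disc with real center and $B$ is a ball, such that
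\[
\Omega\cap W=(\Delta\cap\HH)\times B
\]
and each $k\neq i$ satisfies one of the following:
\begin{enumerate}
\item[(a)] $u_k(W)\subset\HH$;
\item[(b)] $u_k=\phi(u_i)$ on $W$, where $\phi$ is holomorphic on $\Delta$ and real on $\Delta\cap\RR$.
\end{enumerate}
\end{lem}

\begin{proof}
As $M$ is connected, $\partial\Omega$ is not empty. For $q\in\partial\Omega$, every $u_k(q)$ lies in $\HH\cup\RR$, and the set $I(q)=\{k:u_k(q)\in\RR\}$ is not empty. Choose $q$ so that $I=I(q)$ is minimal, and let $i\in I$. Take a chart $W\simeq\Delta\times B$ centered at $q$, with coordinates $(z,w)$ where $z=u_i$, small enough that (a) holds for all $k\notin I$.

For $q'\in\partial\Omega\cap W$ we have $I(q')\subset I$, hence $I(q')=I$. In particular the connected set $W^+=(\Delta\cap\HH)\times B$ does not meet $\partial\Omega$. It contains the nonempty set $\Omega\cap W$, and so $\Omega\cap W=W^+$. It follows that $(\Delta\cap\RR)\times B\subset\partial\Omega$, so $u_k$ is real on this set for every $k\in I$.

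For such $k$ and for real $z$, the function $w\mapsto u_k(z,w)$ is holomorphic and real valued, hence constant. Thus $u_k(z,w)-u_k(z,0)$ vanishes for real $z$, and therefore for all $z\in\Delta$. This is (b), with $\phi(z)=u_k(z,0)$.
\end{proof}

\section{Deformation and the Ax-Lindemann-Weierstrass theorem}\label{proof}

\subsection{Deforming the relations}

Let $t_1,\ldots,t_n\in\CC(V)$ be nonconstant, with values in $\HH$ at $p$. A relation between germs at $p$ persists at nearby points, so we are free to move $p$ slightly and to replace $V$ by a Zariski open subset. We thus assume that $V$ is smooth and affine, and that the $t_i$ are regular with nowhere vanishing differentials.

Let $Y_i=(y_i,y_i',y_i'')$, $1\le i\le n$, be coordinates on $\CC^{3n}$. For $g=(g_1,\ldots,g_n)\in G^n$ and $s\in V$ with all $g_it_i(s)\in\HH$, put
\[
\Phi(g,s)=\big(s,\,J_{g_1}(t_1(s)),\ldots,J_{g_n}(t_n(s))\big).
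\]
This is a meromorphic map to $V\times\CC^{3n}$. By \emph{the graph} we mean the set of points $\Phi(1,s)$, where $s$ lies in a small ball around $p$ and is not a pole. Its Zariski closure $Z$ is irreducible of dimension $\dim V+d$, where $d$ is the transcendence degree over $\CC(V)$ of the $3n$ functions in Theorem \ref{main}.

\begin{lem}\label{deform}
After an arbitrarily small change of $p$, there is a connected, locally closed complex submanifold $A\subset G^n$ of dimension $d$, containing $1$, such that $\Phi$ maps a neighborhood of $(1,p)$ in $A\times V$ biholomorphically onto an open subset of $Z$.
\end{lem}

\begin{proof}
Move $p$ so that $j'(t_i(p))\neq0,\infty$ and $R(j(t_i(p)))\neq\infty$ for all $i$, and so that $\Phi(1,p)$ is a smooth point of $Z$. The latter is possible because the graph is Zariski dense in $Z$. For fixed $z\in\CC$, the map $g\mapsto(gz,g'(z),g''(z))$ is a chart of $G$ at $1$. By (\ref{chain}), so is $g\mapsto J_g(z)$ when $j'(z)\neq0,\infty$. Hence $\Phi$ is a biholomorphism from a neighborhood of $(1,p)$ in $G^n\times V$ onto an open subset of $V\times\CC^{3n}$.

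Let $\delta$ be a regular vector field on $V$, viewed as a vector field on $G^n\times V$. By (\ref{ode}), $\Phi$ carries it to
\[
D=\delta+\sum_{i=1}^n\delta(t_i)\Big(y_i'\frac{\partial}{\partial y_i}+y_i''\frac{\partial}{\partial y_i'}+T(Y_i)\frac{\partial}{\partial y_i''}\Big).
\]
This vector field is rational, regular at $\Phi(1,p)$, and tangent to the graph. If a regular function $Q$ vanishes on $Z$, then the rational function $DQ$ vanishes on the graph, and so on $Z$. Thus $D$ is tangent to $Z$, which means that $\delta$ is tangent to the manifold $\Phi^{-1}(Z)$. The fields $\delta$ span the tangent spaces of $V$. So near $(1,p)$ the manifold $\Phi^{-1}(Z)$ is a product $A\times V$, and $\dim A=\dim Z-\dim V=d$.
\end{proof}

\subsection{The proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{main}]
We use induction on $n$, the case $n=0$ being empty. Suppose that a nonzero polynomial $P\in\CC[V][Y_1,\ldots,Y_n]$ vanishes on the graph, and take $p$ and $A$ as in Lemma \ref{deform}. By induction, the entries of any $n-1$ of the vectors $J(t_i)$ are algebraically independent over $\CC(V)$. In particular $\dim A\geq3n-3$.

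Put $u_i(g,s)=g_it_i(s)$, and let $M\subset A\times V$ be the set where all the $u_i$ are finite. It is connected, being the complement of a proper analytic subset of a connected manifold, and the $u_i$ are submersions on it. Let $\Omega$ be the component of $\{u_1,\ldots,u_n\in\HH\}$ containing $(1,p)$. The function $P\circ\Phi$ is meromorphic on $\Omega$ and vanishes near $(1,p)$, so
\begin{equation}\label{relation}
P\circ\Phi=0\quad\text{on }\Omega .
\end{equation}
The function $t_1=u_1(1,\cdot)$ omits only finitely many complex values, so $\Omega\neq M$. Let $i$ and $W\simeq\Delta\times B$, with coordinates $(z,w)$, be given by Lemma \ref{wall}.

\medskip
\noindent\emph{Step 1: some $k\neq i$ satisfies} (b). Otherwise all $k\ne i$ satisfy (a). Expand $P=\sum_\alpha P_\alpha Y_i^\alpha$ in monomials in $Y_i$. The $P_\alpha$ do not involve $Y_i$, so the functions $c_\alpha=P_\alpha\circ\Phi$ extend meromorphically to the connected open set $\Omega\cup W$. After shrinking $W$ about its center, there is a holomorphic function $h\not\equiv0$ on $W$ such that every $hc_\alpha$ is holomorphic. By (\ref{chain}) and (\ref{relation}),
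\[
\sum_\alpha (hc_\alpha)(z,w)\,\big(L(z,w)\,J(z)\big)^\alpha=0\qquad\text{on }(\Delta\cap\HH)\times B,
\]
where $L=L_{g_i}(t_i(s))$ is holomorphic and invertible on $W$. For each fixed $w$, Lemma \ref{local} shows that $\sum_\alpha hc_\alpha\,(LY_i)^\alpha$ is the zero polynomial in $Y_i$. So all the $c_\alpha$ vanish on $W$, hence on $\Omega$. Setting $g=1$, we find that every $P_\alpha$ vanishes on the graph. Some $P_\alpha$ is not zero, and this contradicts the induction hypothesis.

We therefore have $k\neq i$ and $\phi$ as in (b), with
\begin{equation}\label{key}
g_kt_k(s)=\phi\big(g_it_i(s)\big)\qquad\text{for all }(g,s)\in W .
\end{equation}
Note that $\phi'$ has no zero, since $u_k$ is a submersion.

\medskip
\noindent\emph{Step 2: $\phi\in PSL_2(\RR)$ and $t_k=\phi t_i$.} Choose nonempty open sets $A'\subset A$ and $V'\subset V$ with $A'\times V'\subset W$. As $t_k$ is not constant, (\ref{key}) shows that for $g\in A'$ the coordinate $g_k$ is determined by $g_i$. So the projection $A'\to G^{n-1}$ which forgets $g_k$ is injective. Since $\dim A'\geq3n-3$, its image has nonempty interior by the rank theorem. In particular, the values of $g_i$ on $A'$ cover a nonempty open subset of $G$.

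Restrict (\ref{key}) to a small holomorphic disc in $V'$ on which $\tau=t_i$ is a coordinate, and take Schwarzian derivatives with respect to $\tau$:
\[
S(t_k)(\tau)=S(\phi)(g_i\tau)\;g_i'(\tau)^2 .
\]
Fix $\tau$. The left side does not depend on $g$, whereas the pairs $(g_i\tau,g_i'(\tau))$ cover a nonempty open subset of $\CC^2$. Hence $S(\phi)=0$, that is, $\phi\in G$. Moreover $\phi$ is real on $\Delta\cap\RR$, and it maps $\Delta\cap\HH$ into $\HH$ because $u_k(\Omega)\subset\HH$. So $\phi\in PSL_2(\RR)$. The identity $u_k=\phi u_i$ now extends to all of $M$, and at $g=1$ it reads $t_k=\phi t_i$.

\medskip
\noindent\emph{Step 3: $\phi\in\Comm(\Gamma)$.} In the parametrization of Lemma \ref{deform}, the regular functions $y_i$ and $y_k$ on $Z$ become $j(u_i)$ and $j(\phi u_i)$. Both are functions of $u_i$ alone, so $dy_i\wedge dy_k=0$ on a nonempty open subset of the irreducible variety $Z$. Therefore the morphism $(y_i,y_k)\colon Z\to\CC^2$ is not dominant, and a nonzero polynomial vanishes on its image. As $u_i$ is not constant, $j$ and $j\circ\phi$ are algebraically dependent over $\CC$, and Lemma \ref{comm} applies.

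\medskip
Steps 2 and 3 contradict the geodesic independence of $t_1,\ldots,t_n$.
\end{proof}

\appendix
\section{Arbitrary genus and several groups}

The proof made little use of the genus, or of the fact that the same group occurs in each coordinate. We record what it gives in general. For the uniformizer of a single group, the result is contained in \cite[Theorem D]{BCFN}.

\begin{thm}
For $1\leq i\leq n$, let $j_i$ be a nonconstant automorphic function for a Fuchsian group $\Gamma_i$ of finite covolume, and let $t_i\in\CC(V)$ be nonconstant with $t_i(p)\in\HH$. Suppose that the $3n$ germs $j_i(t_i),j_i'(t_i),j_i''(t_i)$ are algebraically dependent over $\CC(V)$. Then $t_k=\phi t_i$ for some $k\neq i$ and some $\phi\in PSL_2(\RR)$ such that $\phi^{-1}\Gamma_k\phi$ is commensurable with $\Gamma_i$.
\end{thm}

\begin{proof}
Section \ref{boundary} needs no change. Let $\pi_i\colon\HH\to X_i$ be the map to the compactified quotient by $\Gamma_i$. Then $j_i=y_i\circ\pi_i$ and $S(j_i)/(j_i')^2=-R_i\circ\pi_i$ for rational functions $y_i,R_i$ on $X_i$. In the definition of $\Phi$, replace the entry $j_i(g_it_i)$ by $\pi_i(g_it_i)$, and form $Z$ in $V\times\prod_i(X_i\times\CC^2)$. Since $\partial/\partial y_i$ is a rational vector field on $X_i$, the field $D$, with $R_i$ in place of $R(y_i)$, is still rational. So Lemma \ref{deform} holds with the same proof.

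The three steps then give $t_k=\phi t_i$, with $\phi\in PSL_2(\RR)$ and with $j_i$ and $j_k\circ\phi$ algebraically dependent. Consequently the finitely generated field $\{f\circ\pi_k\circ\phi:f\in\CC(X_k)\}$ consists of elements algebraic over $\CC(j_i)$, and a subgroup of finite index in $\Gamma_i$ fixes it pointwise. As in Lemma \ref{comm}, this subgroup lies in $\phi^{-1}\Gamma_k\phi$. By symmetry, the two groups are commensurable.
\end{proof}

\end{document}
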